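\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,fullpage}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
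\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title{Hypergeometric cycles for the Jacquet--Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A newform which transfers to an indefinite quaternion algebra has two geometric realizations, one over a modular curve and one over a Shimura curve. The Tate conjecture predicts that an algebraic cycle identifies them. This is a theorem in weight two, but in higher weight no such cycle seems to be known for any form without complex multiplication. We construct these cycles for the quaternion algebra of discriminant $6$ and the newforms $f_{6.4.a.a}$, $f_{12.4.a.a}$, and $f_{18.3.b.a}$, together with all of their twists. Up to twist, these are all the newforms of weight greater than two which occur in the universal abelian surface over a certain Shimura curve of genus two. The proof uses Euler's integral, Schwarz triangle functions, and cubic theta functions. The cycles come from cyclic covers of affine space which are fibered by hypergeometric curves in more than one way.
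\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Langlands functoriality often forces one Galois representation to appear in the cohomology of two different Shimura varieties. By the Tate conjecture, every such coincidence should be explained by an algebraic cycle on their product. The basic example is the Jacquet--Langlands correspondence between modular curves and Shimura curves. In weight two the cycle exists, by the isogeny theorems of Ribet \cite{Ribet80} and Faltings \cite{Faltings}. In higher weight the curves must be replaced by Kuga varieties, the cycle is no longer a divisor, and these theorems do not apply. In \cite{IP}, Ichino and Prasanna ask whether functoriality is induced by algebraic cycles, and point out that beyond $H^1$ the question appears to be open even in the simplest cases. For quaternion algebras over a totally real field which ramify at an infinite place, they realize the Jacquet--Langlands correspondence by a Hodge class. Cycles realizing related transfers are available on special fibers in characteristic $p$, see \cite{Helm,vdH}. In this paper we construct the predicted cycles over $\Q$ for three newforms of weights three and four. To our knowledge, these are the first such cycles for newforms of weight greater than two without complex multiplication (CM).

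We begin with some notation. Write
\[
F(\alpha,\beta;\gamma;t)=\sum_{n\ge0}\frac{(\alpha)_n(\beta)_n}{(\gamma)_n}\frac{t^n}{n!}
\]
for the Gauss hypergeometric function. For $\tau$ in the upper half-plane $\fH$, let $q=e^{2\pi i\tau}$ and let $\eta(\tau)$ be the Dedekind eta function. Newforms are named by their labels in \cite{LMFDB}. The symbol $\doteq$ denotes equality up to a nonzero constant factor. Throughout, $B$ is the quaternion algebra over $\Q$ of discriminant $6$.

Our construction is most easily seen for the weight four newform
\[
f_{6.4.a.a}(\tau)=\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2\eta(6\tau)^2.
\]
In \cite{HSGS}, Hulek, Spandaw, van Geemen, and van Straten gave explicit correspondences among several rigid Calabi--Yau threefolds attached to this form. On the quaternionic side, Deines, Fuselier, Long, Swisher, and Tu \cite{DFLST} found abelian surfaces with multiplication by $B$ in the Jacobians of the hypergeometric curves for the triangle group $(3,6,6)$. Later, Hoffman, Li, Long, and Tu \cite{HLLT} computed Hecke traces on Shimura curves for $B$ and used the Jacquet--Langlands correspondence to express the coefficients of $f_{6.4.a.a}$ by hypergeometric character sums. To pass from traces to cycles, consider the differential form
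\begin{equation}\label{eq:Omega}
\Omega=\frac{dx\wedge dy\wedge dt}{(xyt)^{1/2}\,\big((1-x)(t-x)\big)^{1/3}\,\big((1-y)(t-y)\big)^{2/3}}
\end{equation}
on a cyclic cover of affine three-space. Integrating $\Omega$ along the level surfaces of $t$ gives a multiple of
\begin{equation}\label{eq:intro-t}
F\big(\tfrac16,\tfrac13;\tfrac56;t\big)^2\,t^{-2/3}(1-t)^{-1/3}\,dt.
\end{equation}
When $t$ is a Hauptmodul for $(3,6,6)$, this is a weight four form on a Shimura curve for $B$. Integrating instead along the level surfaces of $s=x/y$ gives a multiple of
\begin{equation}\label{eq:intro-s}
F\big(\tfrac12,\tfrac23;1;1-s\big)^2\,s^{-1/6}\,ds.
\end{equation}
When $s$ is a suitable classical modular function, \eqref{eq:intro-s} becomes a multiple of
\[
\Big(f_{6.4.a.a}(\tau/2)+(2-2\sqrt{-3})f_{6.4.a.a}(\tau)\Big)\,d\tau.
\]
Thus a single threefold maps to both a Shimura curve and a modular curve, and it supplies a correspondence between the two Kuga varieties. The following consequence of our main result, Theorem \ref{thm:main}, is the simplest to state. Let $M(f)$ be Scholl's rank two motive \cite{Scholl} of a newform $f$, and let $M^B(f)$ be its analogue in a Kuga variety over a Shimura curve for $B$, see \S\ref{ss:kuga}.

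\begin{theorem}\label{thm:intro}
Let $f$ be one of the newforms $f_{6.4.a.a}$, $f_{12.4.a.a}$, and $f_{18.3.b.a}$, or a twist of one of them by a Dirichlet character. Then
\[
M^B(f)\simeq M(f)
\]
as Grothendieck motives over $\Q$. That is, the Jacquet--Langlands isomorphism between the two Galois representations and its inverse are induced by algebraic cycles defined over $\Q$.
\end{theorem}

\begin{remark}
We do not prove the algebraicity of the Jacquet--Langlands correspondence for general newforms. Our construction needs a triangle group on each side, and the general problem remains open. The cycles obtained here are not built from Shimura subvarieties: in \eqref{eq:Omega}, the functions $s$ and $t$ are algebraically independent. This agrees with the expectation in \cite[\S1]{IP} that Shimura subvarieties and divisors do not suffice.
\end{remark}

The proof has three parts. In \S\ref{sec:periods} we show that an identity between products of hypergeometric periods gives an algebraic correspondence. In \S\ref{sec:shimura} we express modular forms on a Shimura curve by hypergeometric functions, in the manner of Yang \cite{Yang}. In \S\ref{sec:fibration} we change the fibration and recognize classical cusp forms. For the last step we evaluate an Euler integrand at a Hauptmodul, a technique used by Zagier \cite{Zagier} and developed by Allen, Grove, Long, and Tu \cite{AGLT}.

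\section{Statement of Results}\label{sec:results}

\subsection{Notation and Kuga varieties}
Fix a prime $\ell$ and an isomorphism $\overline\Q_\ell\simeq\CC$. Unless stated otherwise, cohomology groups and algebraic cycles have coefficients in this field, and we identify singular with $\ell$-adic cohomology. For a number field $L$, put $G_L=\mathrm{Gal}(\overline\Q/L)$.

Let $P$ and $Q$ be smooth projective varieties. A cycle $Z$ of dimension $\dim Q$ on $P\times Q$ induces maps $Z^*\colon H^n(P)\to H^n(Q)$. A linear map between subspaces of these groups is \emph{algebraic} if it is the restriction of some $Z^*$. It is \emph{algebraic over $L$} if $Z$ can be taken to be a linear combination of subvarieties defined over $L$.

\subsubsection{Kuga varieties}\label{ss:kuga}
Fix a maximal order $\cO\subset B$ and an isomorphism $B\otimes\R\simeq M_2(\R)$. For $N\ge3$, let $Y(N)$ be the moduli curve over $\Q$ of elliptic curves with full level $N$ structure. Let $Y^B(N)$ be the corresponding curve for abelian surfaces with an action of $\cO$. In both cases $\mathrm{Gal}(\Q(\zeta_N)/\Q)$ permutes the geometric components simply transitively.

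For $k\ge3$, let $W_k^B(N)$ be the $(k-2)$-fold fiber power of the universal abelian surface. Let $W_k(N)$ be Deligne's smooth compactification of the $(k-2)$-fold fiber power of the universal elliptic curve. The first cohomology of the fibers of the universal family is a rank two local system $V$ on $Y(N)$, and is a sum of two copies of a rank two local system $V^B$ on $Y^B(N)$. Set
\[
\cH_k(N)=H^1_{\mathrm{par}}\big(Y(N)_{\overline\Q},\Sym^{k-2}V\big),\qquad
\cH^B_k(N)=H^1\big(Y^B(N)_{\overline\Q},\Sym^{k-2}V^B\big).
\]
These are direct summands of $H^{k-1}(W_k(N))$ and $H^{k-1}(W^B_k(N))$, and the projectors onto them are algebraic over $\Q$. For $\cH_k(N)$ this is due to Scholl \cite{Scholl}. For $\cH_k^B(N)$ one uses multiplication by integers on each factor, an idempotent of $B\otimes\CC$, and permutations of the factors; compare \cite{Besser}.

Let $\rho_f$ denote the irreducible two-dimensional representation of $G_\Q$ attached to a newform $f$. By Deligne \cite{Deligne-mf}, Ohta \cite{Ohta}, and Jacquet--Langlands \cite{JL}, there are decompositions
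\begin{equation}\label{eq:decomp}
\cH_k(N)=\bigoplus_f\Pi_f(N)\otimes\rho_f,\qquad
\cH_k^B(N)=\bigoplus_f\Pi^B_f(N)\otimes\rho_f.
\end{equation}
The first sum is over newforms of weight $k$, and the second is over those which are discrete series at $2$ and $3$. Here $\Pi_f(N)$ and $\Pi^B_f(N)$ are the vectors of full level $N$ in the finite part of the suitably normalized automorphic representation of $f$ and of its transfer to $B^\times$. In each sum, the nonzero ones are pairwise non-isomorphic simple modules for the Hecke algebra of level $N$, which acts by algebraic maps over $\Q$. We write $\cH_k(N)[f]$ and $\cH_k^B(N)[f]$ for the summands. Idempotents of rank one in $\End\Pi_f(N)$ and $\End\Pi_f^B(N)$ define the motives $M(f)$ and $M^B(f)$, modulo homological equivalence.

\subsubsection{Modular forms as differential forms}
Above $\tau\in\fH$, the universal elliptic curve is $\CC/(\Z\tau+\Z)$ and the universal abelian surface is $\CC^2/\cO\binom{\tau}{1}$. Let $z$ be the coordinate on $\CC$, or the first coordinate on $\CC^2$. In the latter case we take for $V^B$ the summand containing $dz$. A cusp form $h$ of weight $k$ and level $N$, of either kind, gives a holomorphic form
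\[
\omega_h=h(\tau)\,dz_1\wedge\cdots\wedge dz_{k-2}\wedge d\tau
\]
on one component of the Kuga variety, where $z_i$ is the coordinate $z$ on the $i$th factor. Extended by zero to the other components, it defines a class in $\cH_k(N)$ or $\cH_k^B(N)$.

\begin{defn}
Let $\omega$ and $\omega'$ be holomorphic $n$-forms on smooth projective complex varieties. We write $\omega\sim\omega'$ if there are cycles $Z$ and $Z'$ such that $Z^*\omega=\omega'$ and $Z'^*\omega'=\omega$.
\end{defn}

Since correspondences can be composed, this is an equivalence relation.

\subsection{Main results}
Our main theorem proves the Tate conjecture for all classes which link one of our newforms on a Shimura curve to classical cusp forms of the same weight.

\begin{theorem}\label{thm:main}
Let $f$ be a twist by a Dirichlet character, possibly trivial, of $f_{6.4.a.a}$, $f_{12.4.a.a}$, or $f_{18.3.b.a}$, and let $k$ be its weight. For every $N\ge3$ and every number field $L$, all $G_L$-equivariant linear maps
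\[
\cH^B_k(N)[f]\longrightarrow\cH_k(N)\qquad\text{and}\qquad \cH_k(N)\longrightarrow\cH^B_k(N)[f]
\]
are algebraic over $L$.
\end{theorem}

We deduce this from an explicit statement about one Shimura curve. For $p=2,3$, let $\fP_p$ be the two-sided prime ideal of $\cO$ above $p$. Let $\cO^1$ be the group of elements of reduced norm one, and put
\[
\Gamma=\{\delta\in\cO^1\mid\delta\equiv1\bmod \fP_2\fP_3\},\qquad X=\Gamma\backslash\fH.
\]
We will see in \S\ref{sec:shimura} that $\Gamma$ is torsion-free, that $X$ has genus two, and that $\Gamma$ lies in a triangle group $(3,6,6)$. Let $t$ be a Hauptmodul of this triangle group with value $1$ at the elliptic point of order $3$ and values $0,\infty$ at those of order $6$. Define functions $u,v,w$ on $\fH$ by
\begin{equation}\label{eq:uvw}
u^2=t^{-5/6}(1-t)^{-2/3}\frac{dt}{d\tau},\qquad v=t^{1/6}u,\qquad w=(1-t)^{1/3}u^2.
\end{equation}

\begin{theorem}\label{thm:forms}
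The forms $h$ in the following table give bases of $S_4(\Gamma)$ and $S_3(\Gamma)$. In each row, $g$ is a classical cusp form on $\Gamma(18)$ and $\omega_h\sim\omega_g$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|}\hline
k&h&g\\\hline
4&uvw&f_{6.4.a.a}(\tau/2)+(2-2\sqrt{-3})f_{6.4.a.a}(\tau)\\\hline
4&u^2v^2&\eta(\tau)^6\eta(3\tau)^2\\\hline
4&w^2&\big(\sum_{m,n\in\Z}q^{m^2+mn+n^2}\big)^2\,\eta(3\tau)^4\\\hline
3&u^3,\ v^3&\eta(\tau)^2\eta(2\tau)^3\eta(3\tau)^2/\eta(6\tau)\\\hline
\end{array}
\]
\end{theorem}

\begin{figure}[ht]
\begin{center}
\begin{tikzcd}[column sep=huge,row sep=large]
\omega_h\text{ on }W^B_k \arrow[d,leftrightarrow,"\text{period criterion}"'] \arrow[r,leftrightarrow,dashed] & \omega_g\text{ on }W_k \arrow[d,leftrightarrow,"\text{period criterion}"]\\
\text{curves for }(3,6,6) \arrow[r,leftrightarrow,"\text{new fibration}"'] & \text{curves for a group with cusps}
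\end{tikzcd}
\end{center}
\caption{The steps in the proof of Theorem \ref{thm:forms}}\label{fig:outline}
\end{figure}

The vertical arrows in Figure \ref{fig:outline} come from homomorphisms of abelian schemes over a fixed base curve. Their existence can be read off from periods, see Proposition \ref{prop:criterion}. The lower arrow is a birational change of variables which replaces the base curve by a different one. In weight three we change the fibration twice.

\begin{remark}
Let $\cA\to X$ be the universal abelian surface. The exterior powers of $V^B\oplus V^B$ involve only $\Sym^jV^B$ with $j\le2$, so the cohomology of the threefold $\cA$ involves only modular forms of weights $2$, $3$, and $4$ on $\Gamma$. By Lemma \ref{lem:newforms}, Theorem \ref{thm:main} covers all of those of weights $3$ and $4$. Together with Faltings' theorem, it shows that the Jacquet--Langlands correspondence is algebraic for every newform occurring in $\cA$.
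\end{remark}

\section{Periods and algebraic correspondences}\label{sec:periods}
In this section and the next two, varieties are taken over $\CC$.

\subsection{Forms of the first kind}\label{ss:firstkind}
A rational differential form is \emph{of the first kind} if it is holomorphic on one, and hence every, smooth projective model. Suppose that $Z\subset P\times Q$ is irreducible and generically finite and dominant over $Q$. For a holomorphic form $\omega$ on $P$, the class $Z^*\omega$ is represented by a holomorphic form on $Q$. Near a general point of $Q$, the variety $Z$ is a union of graphs of holomorphic maps to $P$, and $Z^*\omega$ is the sum of the pullbacks of $\omega$ along these maps.

Apply this to the graph of a dominant, generically finite rational map $\pi$ and to its transpose. We find that $\omega$ is of the first kind if and only if $\pi^*\omega$ is, and that in this case $\omega\sim\pi^*\omega$. Hence both notions make sense for a form whose coefficients are algebraic functions, such as \eqref{eq:Omega}. One works on any finite cover on which the form is single-valued. Changing the branch of a radical only multiplies the form by a constant.

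\subsection{The period criterion}
Let $S$ be a smooth connected curve. By a \emph{family} $P\to S$ we mean either an abelian scheme or a smooth projective family of connected curves. Let $\LL_P$ be the rational variation of Hodge structure formed by the first cohomology of the fibers. A \emph{period} of a relative holomorphic $1$-form $\xi$ is its integral over a locally constant homology class with complex coefficients. It is a holomorphic function on a disc in $S$.

\begin{defn}
A complex local system of rank two is \emph{Fuchsian} if its projective monodromy group is conjugate to a lattice in $\mathrm{PSL}_2(\R)$. A nonzero relative holomorphic $1$-form $\xi$ is \emph{Fuchsian} if there is a rational subvariation $\WW\subset\LL_P$ such that $\WW_\CC$ is a direct sum of Fuchsian local systems, and $\xi$ is a section of the vector bundle attached to one of them.
\end{defn}

A Fuchsian local system is irreducible and is not unitary. A form remains Fuchsian after shrinking $S$, passing to a finite cover of $S$, or multiplying by a nonzero function on $S$.

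\begin{example}\label{eg:dz}
The form $dz$ is Fuchsian on both the universal elliptic curve and the universal abelian surface. In each case its periods are the elements of $\CC\tau+\CC$.
\end{example}

Let $\xi_i$ be relative $1$-forms on families $P_i\to S$, for $1\le i\le m$, and let $\theta$ be a rational $1$-form on $S$. Then $\omega=\xi_1\wedge\cdots\wedge\xi_m\wedge\theta$ is a well-defined rational form on $P_1\times_S\cdots\times_SP_m$. If $F_i$ is a nonzero period of $\xi_i$, we call $F_1\cdots F_m\theta$ an \emph{integrand} of $\omega$.

\begin{proposition}\label{prop:criterion}
Let $\xi_i$ and $\xi'_i$ be Fuchsian forms on families $P_i\to S$ and $Q_i\to S$, with nonzero periods $F_i$ and $F_i'$ on a common disc. Put
\[
\omega=\xi_1\wedge\cdots\wedge\xi_m\wedge\theta,\qquad\omega'=\xi'_1\wedge\cdots\wedge\xi'_m\wedge\theta'.
\]
Assume that each $F_i/F_i'$ is an algebraic function on $S$ and that $F_1\cdots F_m\theta\doteq F'_1\cdots F'_m\theta'$. If $\omega$ is of the first kind, then so is $\omega'$, and $\omega\sim\omega'$.
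\end{proposition}

\begin{proof}
After shrinking $S$, passing to a finite cover, and rescaling the $\xi_i'$, we may assume that $F_i=F_i'$, that $\theta=\theta'$, and that every family has a section.

We first treat one index $i$, which we drop from the notation. Let $\VV\subset\WW_\CC$ and $\VV'\subset\WW'_\CC$ be the Fuchsian local systems containing $\xi$ and $\xi'$. Since $\VV$ is irreducible, integration of $\xi$ identifies the dual of $\VV$ with the local system spanned by the analytic continuations of $F$. The same holds for $\VV'$. We obtain an isomorphism $\VV\to\VV'$ which carries $\xi$ to $\xi'$. By semisimplicity \cite[4.2.6]{Deligne-hodge}, it extends to a map of local systems
\[
\phi\colon\LL_P\otimes\CC\longrightarrow\WW'_\CC.
\]

By the theorem of the fixed part \cite[\S4.1]{Deligne-hodge}, the space $\Hom(\LL_P,\WW')$ of maps of local systems is a rational Hodge structure, compatibly with the Hodge structure on each fiber. Its possible types are $(1,-1)$, $(0,0)$, and $(-1,1)$. The image of a map of type $(1,-1)$ is a local subsystem of $\WW'_\CC$ whose fibers are of type $(1,0)$. The polarization is definite on this subsystem, so it is unitary. As $\WW'_\CC$ is a sum of Fuchsian systems, the subsystem is zero. By conjugation the type $(-1,1)$ does not occur either. Therefore $\phi=\sum_jc_j\phi_j$, where $c_j\in\CC$ and the $\phi_j\colon\LL_P\to\LL_Q$ are morphisms of variations of Hodge structure.

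After clearing denominators, $\phi_j$ is induced by a homomorphism $\Alb(Q/S)\to\Alb(P/S)$ of abelian schemes, by \cite[4.4.3]{Deligne-hodge}. The image of the generic point of $Q$ is a $\CC(Q)$-point of $\Alb(P/S)$. It is the Abel--Jacobi image of a zero-cycle on $P\times_S\mathrm{Spec}\,\CC(Q)$, since $P$ is an abelian scheme or a family of curves with a section. The closure $C_j\subset P\times_SQ$ of this zero-cycle is generically finite over $Q$. Near a general point of $Q$ it is an integral combination of graphs of $S$-maps to $P$. Because $\xi$ comes from a translation-invariant form on $\Alb(P/S)$, the same combination of the pullbacks of $\xi$ equals the relative form $\phi_j(\xi)$. Thus the cycle $C=\sum_jc_jC_j$ carries $\xi$ to $\xi'$ as relative forms.

Now restore the index, writing $C^{(i)}$ for this cycle. Form $C^{(1)}\times_S\cdots\times_SC^{(m)}$ over the generic point of $Q_1\times_S\cdots\times_SQ_m$, and let $Z$ be its closure in a product of smooth projective models. Locally $Z$ is a combination of graphs of products $\sigma_1\times\cdots\times\sigma_m$ of $S$-maps. The pullback of $\omega$ along such a product is $\sigma_1^*\xi_1\wedge\cdots\wedge\sigma_m^*\xi_m\wedge\theta$. Owing to the factor $\theta$, this depends only on the relative forms $\sigma_i^*\xi_i$. Summing gives $Z^*\omega=\omega'$ on a dense open set. By \S\ref{ss:firstkind}, $\omega'$ is of the first kind. Exchanging the two sides gives a cycle carrying $\omega'$ to $\omega$.
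\end{proof}

\subsection{Hypergeometric curves}\label{ss:curves}
Let $a,b,c$ and $d=2-a-b-c$ lie in $\frac16\Z\cap(0,1)$, and set
\[
\xi[a,b,c](x,t)=x^{-a}(1-x)^{-b}(t-x)^{-c}\,dx.
\]
For $t\neq0,1$ this is a holomorphic form on a cyclic cover of the $x$-line, of degree dividing $6$. It transforms by a character of the covering group which is nontrivial at each of the four branch points. The corresponding eigenspaces in $H^1$ therefore form a local system $\VV$ of rank two. Since $[\Q(\zeta_6):\Q]=2$, the sum $\VV+\overline\VV$ is the complexification of a rational subvariation.

By Euler's integral \cite[Theorem 2.2.1]{AAR}, the Pochhammer contours around $[1,\infty]$, $[0,t]$, and $[t,1]$ give the periods
\begin{gather*}
F(c,1-d;a+c;t),\qquad t^{1-a-c}F(b,1-a;2-a-c;t),\\
(1-t)^{1-b-c}F(a,1-b;2-b-c;1-t).
\end{gather*}
They satisfy a hypergeometric equation whose exponent differences at $0,1,\infty$ are
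\[
|1-a-c|,\qquad|1-b-c|,\qquad|1-c-d|.
\]
Suppose that these equal $1/e_0,1/e_1,1/e_\infty$, with $e_i\in\Z_{\ge2}\cup\{\infty\}$, and that their sum is less than one. By Schwarz's theory, the projective monodromy group is then the Fuchsian triangle group $(e_0,e_1,e_\infty)$, so $\xi[a,b,c]$ is Fuchsian. Table \ref{tab:periods} lists the cases we need. There we write
\[
\Phi(t)=F\big(\tfrac16,\tfrac13;\tfrac56;t\big)=(1-t)^{1/3}F\big(\tfrac12,\tfrac23;\tfrac56;t\big),
\]
the second equality being Euler's transformation.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|}\hline
(a,b,c)&(e_0,e_1,e_\infty)&\text{a period of }\xi[a,b,c](x,t)\\\hline
(\frac12,\frac13,\frac13)&(6,3,6)&\Phi(t)\\\hline
(\frac56,\frac13,\frac13)&(6,3,6)&t^{-1/6}\Phi(t)\\\hline
(\frac16,\frac23,\frac23)&(6,3,6)&(1-t)^{-1/3}\Phi(t)\\\hline
(\frac12,\frac23,\frac23)&(6,3,6)&t^{-1/6}(1-t)^{-1/3}\Phi(t)\\\hline
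(\frac12,\frac13,\frac23)&(6,\infty,6)&F(\frac12,\frac23;1;1-t)\\\hline
(\frac13,\frac23,\frac23)&(\infty,3,\infty)&F(\frac23,\frac23;1;t)\\\hline
(\frac23,\frac13,\frac13)&(\infty,3,\infty)&F(\frac13,\frac13;1;t)\\\hline
(\frac56,\frac13,\frac23)&(2,\infty,6)&t^{-1/2}F(\frac16,\frac13;\frac12;t)\\\hline
(\frac13,\frac13,\frac23)&(\infty,\infty,3)&F(\frac13,\frac23;1;t)\\\hline
\end{array}
\]
\caption{Fuchsian forms on hypergeometric curves}\label{tab:periods}
\end{table}

\section{Modular forms on the Shimura curve}\label{sec:shimura}
Here we describe the forms of weights three and four on $\Gamma$, first by hypergeometric functions and then by newforms.

\subsection{The curve \texorpdfstring{$X$}{X}}
Recall that $\cO^1/\{\pm1\}$ has genus zero and four elliptic points, of orders $2,2,3,3$, see \cite[\S3.1]{Elkies}. In particular, $\cO$ contains a primitive fourth root of unity and a primitive sixth root of unity $\zeta$. Put $\gamma=1+\zeta$. This element has reduced norm $3$, so it normalizes $\cO$, $\fP_2$, $\fP_3$, and $\Gamma$.

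\begin{lemma}\label{lem:curve}
The group $\Gamma$ is torsion-free and $X$ has genus two. The group $\Delta$ of automorphisms of $\fH$ generated by $\Gamma$ and $\gamma$ is a triangle group $(3,6,6)$. With the Hauptmodul $t$ normalized as in \eqref{eq:uvw},
\[
\CC(X)=\CC(t,\nu),\qquad\nu=t^{1/6}(1-t)^{2/3}.
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ embeds in a pro-$2$ group and in a pro-$3$ group, so it is torsion-free. Reduction modulo $\fP_2\fP_3$ maps $\cO^1$ to the elements of norm one in $\mathbb F_4^\times\times\mathbb F_9^\times$, a group of order $12$. It is injective on finite subgroups, so its image has elements of orders $3$ and $4$ and is the whole group. Hence $X\to\cO^1\backslash\fH$ has degree $6$, and the genus $g_X$ satisfies
\[
2g_X-2=6\left(-2+\tfrac12+\tfrac12+\tfrac23+\tfrac23\right)=2.
\]

Since $\gamma/\bar\gamma=\zeta$, the element $\gamma$ acts on $\fH$ as a rotation of order $6$. It induces an automorphism of $X$ of order $6$ with a fixed point. By Riemann--Hurwitz, the quotient has genus zero and the ramification indices are $(6,6,3)$ or $(6,2,2,2)$. The local monodromies of a cyclic cover of $\mathbb P^1$ add up to zero. This excludes the second case. In the first case it forces the local monodromies at $0,1,\infty$ to be $\pm(1,4,1)$ in $\Z/6\Z$, so the cover is $\nu^6=t(1-t)^4$.
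\end{proof}

\subsection{Hypergeometric bases}
The functions $t^{1/6}$ and $(1-t)^{1/3}$ are single-valued and meromorphic on $\fH$. The expression for $u^2$ in \eqref{eq:uvw} has double zeros at the poles of $t$, and no other zeros or poles. Hence $u$, $v$, and $w$ are holomorphic. They transform under $\Delta$ with weights $1$, $1$, and $2$, up to roots of unity.

\begin{lemma}\label{lem:bases}
The sets $\{u^3,v^3\}$ and $\{u^2v^2,uvw,w^2\}$ are bases of $S_3(\Gamma)$ and $S_4(\Gamma)$. The projections onto the basis vectors, viewed as operators on the forms $\omega_h$, are algebraic.
\end{lemma}

\begin{proof}
Let $k\in\{3,4\}$. By Riemann--Roch, $\dim S_k(\Gamma)=k-1$. This space has a basis of eigenforms for $\gamma$. If $h$ is one of them, then $h/u^k$ transforms by a character of $\Delta$. Such a character is determined by its values on elliptic generators above $t=0$ and $t=1$. Thus
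\begin{equation}\label{eq:monomial}
h=u^k\,t^{i/6}(1-t)^{j/3}\,p(t),\qquad0\le i\le5,\quad0\le j\le2,
\end{equation}
for a rational function $p$. Since $h$ is holomorphic, $p$ is a polynomial and $i+2j+6\deg p\le k$. So $p$ is constant.

Next, $uv\,d\tau=\nu^2t^{-1}(1-t)^{-2}dt$ is a differential on $X$. Therefore
\[
h^2/(uv)^k\doteq t^{(2i-k)/6}(1-t)^{2j/3}
\]
lies in $\CC(t,\nu)$, which means that $i+j+k\equiv0\pmod3$. The remaining pairs $(i,j)$ are $(0,0),(3,0)$ for $k=3$ and $(2,0),(1,1),(0,2)$ for $k=4$. By the dimension count, all of them occur.

No quotient of two distinct basis vectors lies in $\CC(t)$, so their eigenvalues under $\gamma$ are distinct. Let $J(\gamma,\tau)$ be the usual factor of automorphy. Since $3\cO\subset\cO\gamma$, the map $(\tau,\mathbf z)\mapsto(\gamma\tau,3\mathbf z/J(\gamma,\tau))$ on $\fH\times\CC^2$ induces a finite map $\cA\to\cA$. On the forms $\omega_h$, its fiber power acts as a nonzero multiple of $\gamma$. The projections are polynomials in this operator.
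\end{proof}

\begin{lemma}\label{lem:integrand}
The function $\Phi(t)$ is a period of $u\,dz$. For $h=u^kt^{i/6}(1-t)^{j/3}$, the form $\omega_h$ has the integrand
\[
\Phi(t)^{k-2}\,t^{(i-5)/6}(1-t)^{(j-2)/3}\,dt.
\]
\end{lemma}

\begin{proof}
The hypergeometric equation for $\Phi$ has exponent differences $\frac16,\frac13,\frac16$. By Schwarz's theory, $\tau=F_2/F_1$ for some basis $F_1,F_2$ of its solutions. Their Wronskian is a constant multiple of $t^{-5/6}(1-t)^{-2/3}$, so $F_1\doteq u$ by \eqref{eq:uvw}. The solution space is therefore $u\cdot(\CC\tau+\CC)$, which by Example \ref{eg:dz} is the space of periods of $u\,dz$. The second claim follows from
\[
\omega_h=(u\,dz_1)\wedge\cdots\wedge(u\,dz_{k-2})\wedge t^{i/6}(1-t)^{j/3}u^2\,d\tau.\qedhere
\]
\end{proof}

\subsection{The newforms on \texorpdfstring{$X$}{X}}
Let $K\subset\widehat\cO^\times$ be the kernel of reduction modulo $\fP_2\fP_3$, and let $\chi_{-3}$ be the quadratic character of conductor $3$. Recall that $f_{6.4.a.a}$ and $f_{12.4.a.a}$ have trivial character, while $f_{18.3.b.a}$ has character $\chi_{-3}$.

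\begin{lemma}\label{lem:newforms}
The newforms of weight $3$ or $4$ which have a transfer to $B^\times$ with a nonzero $K$-fixed vector are $f_{6.4.a.a}$, $f_{12.4.a.a}$, $f_{18.3.b.a}$, and their twists by $\chi_{-3}$. None of them has CM. If $f$ is one of them and $6\mid N$, there is a nonzero $h\in S_k(\Gamma)$ with
\[
\omega_h\in\sum_{\chi\bmod N}\cH^B_k(N)[f\otimes\chi].
\]
\end{lemma}

\begin{proof}
At a prime exactly dividing its level, each of the three forms has unramified central character, and so is a twist of the Steinberg representation. In particular none has CM, and each differs from its twist by $\chi_{-3}$.

We claim that $f_{12.4.a.a}$ is supercuspidal at $2$ and $f_{18.3.b.a}$ is supercuspidal at $3$. Both local representations have conductor exponent $2$. In the first case the central character is trivial, so a principal series or a twisted Steinberg representation would require a character of $\Q_2^\times$ with conductor exponent $1$. There is no such character. In the second case the central character has conductor exponent $1$. The only nontrivial tame character of $\Z_3^\times$ is quadratic, so a principal series or twisted Steinberg representation of exponent $2$ has a central character of exponent $0$ or $2$. This proves the claim.

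Thus all three forms transfer to $B^\times$. The local transfer of a discrete series of conductor exponent at most $2$ is trivial on $1+\fP_p\cO_p$, and the transfer of a supercuspidal representation has dimension at least $2$, see \cite[\S56]{BH}. So the three forms have at least $1$, $2$, and $2$ independent $K$-fixed vectors, and so do their twists by $\chi_{-3}$. This gives at least $6$ independent forms of weight $4$ and level $K$, and at least $4$ of weight $3$. On the other hand, the reduced norms of $K$ have index two in $\widehat\Z^\times$. The Shimura curve of level $K$ therefore has two components, which are permuted by $\widehat\cO^\times$, and one of which is $X$. Its space of weight $k$ forms has dimension $2(k-1)$, so our list is complete.

For the last assertion, take a nonzero holomorphic class in $\cH_k^B(N)[f]$ fixed by $K$. After translating by $\widehat\cO^\times$, which normalizes $K$, we may assume that it is nonzero on the component used to define the forms $\omega_h$. Its product with the characteristic function of that component is $\omega_h$ for some nonzero $h\in S_k(\Gamma)$. This function is a linear combination of locally constant functions on which $G_\Q$ acts by characters $\chi$ modulo $N$. Multiplication by such a function carries $\cH^B_k(N)[f]$ to $\cH^B_k(N)[f\otimes\chi]$.
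\end{proof}

\section{Changing the fibration}\label{sec:fibration}
In this section we prove Theorem \ref{thm:forms}. Its first assertion is Lemma \ref{lem:bases}. Each $\omega_h$ is of the first kind, so by Proposition \ref{prop:criterion} the same holds for every form obtained from it below. We use the cubic theta functions $\ta,\tb,\tc$ and the modular functions
\[
T=\frac{\tc^3}{\ta^3},\qquad\kappa=\sqrt{-27}\,\frac{\eta(3\tau)^6}{\eta(\tau)^6},
\]
whose properties are collected in the Appendix, \S\ref{sec:appendix}.

\subsection{Weight four}
The following change of variables passes between two fibrations by products of hypergeometric curves.

\begin{lemma}\label{lem:swap}
Put $s=x/y$ and $x'=x/t$. Then
\[
\xi[a,b,c](x,t)\wedge\xi[a',b',c'](y,t)\wedge t^e\,dt\doteq\xi[A,b,b'](x,s)\wedge\xi[A',c,c'](x',s)\wedge s^E\,ds,
\]
where $A'=e+2-c-c'$, $A=a+a'-A'$, and $E=a'+b'+c'-2$.
\end{lemma}

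\begin{proof}
The substitution is birational, with $y=x/s$ and $t=x/x'$. We have
\[
t-x=\frac{x(1-x')}{x'},\qquad1-y=\frac{s-x}{s},\qquad t-y=\frac{x(s-x')}{sx'},
\]
and $dx\wedge dy\wedge dt=-x^2s^{-2}x'^{-2}\,dx\wedge dx'\wedge ds$. The resulting exponents of $x$, $x'$, and $s$ are $-A$, $-A'$, and $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms} for $k=4$]
Choose the parameters in Lemma \ref{lem:swap} as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c||c|c|}\hline
h&(a,b,c)&(a',b',c')&e&(A,b,b')=(A',c,c')&E\\\hline
uvw&(\frac12,\frac13,\frac13)&(\frac12,\frac23,\frac23)&-\frac12&(\frac12,\frac13,\frac23)&-\frac16\\\hline
u^2v^2&(\frac12,\frac23,\frac23)&(\frac16,\frac23,\frac23)&-\frac13&(\frac13,\frac23,\frac23)&-\frac12\\\hline
w^2&(\frac12,\frac13,\frac13)&(\frac56,\frac13,\frac13)&-\frac23&(\frac23,\frac13,\frac13)&-\frac12\\\hline
\end{array}
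\]
Let $\Omega_h$ be the resulting $3$-form; for $h=uvw$ it is \eqref{eq:Omega}. By Table \ref{tab:periods}, its integrands over the $t$-line are, in the three cases,
\[
\Phi^2\,t^{-2/3}(1-t)^{-1/3}dt,\qquad\Phi^2\,t^{-1/2}(1-t)^{-2/3}dt,\qquad\Phi^2\,t^{-5/6}dt.
\]
These agree with the integrands of $\omega_h$ in Lemma \ref{lem:integrand}, and each period is an algebraic multiple of $\Phi$. Hence $\omega_h\sim\Omega_h$ by Proposition \ref{prop:criterion}.

We now view $\Omega_h$ over the $s$-line and take $s$ to be a modular function. For $h=u^2v^2$ and $h=w^2$, let $s=\kappa^2$. By Table \ref{tab:periods}, \eqref{eq:kappa}, and \eqref{eq:pfaff}, the integrands are
\begin{align*}
F\big(\tfrac23,\tfrac23;1;s\big)^2s^{-1/2}ds&=\left(\frac{\tb^2}{\ta}\right)^2\kappa\,\ta^2\,\frac{dq}q\doteq\eta(\tau)^6\eta(3\tau)^2\,d\tau,\\
F\big(\tfrac13,\tfrac13;1;s\big)^2s^{-1/2}ds&=\tb^2\,\kappa\,\ta^2\,\frac{dq}q\doteq\ta^2\,\eta(3\tau)^4\,d\tau.
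\end{align*}
For $h=uvw$, let $s=(1-\kappa)^2/(1+\kappa)^2$. Gauss's quadratic transformation \cite[\S3.1]{AAR} reads
\[
F\Big(\alpha,\beta;2\beta;\frac{4\kappa}{(1+\kappa)^2}\Big)=(1+\kappa)^{2\alpha}F\big(\alpha,\alpha-\beta+\tfrac12;\beta+\tfrac12;\kappa^2\big).
\]
Taking $(\alpha,\beta)=(\frac23,\frac12)$, we find
\[
F\big(\tfrac12,\tfrac23;1;1-s\big)=(1+\kappa)^{4/3}\,\frac{\tb^2}{\ta},\qquad s^{-1/6}ds=-4(1-\kappa)^{2/3}(1+\kappa)^{-8/3}d\kappa.
\]
So the integrand is a constant multiple of $\eta(\tau)^6\eta(3\tau)^2(1-\kappa)^{2/3}\,d\tau$, which is evaluated in Proposition \ref{prop:level6}.

In all three cases the integrand is a multiple of $g\,d\tau$, with $g$ as in the theorem. By \S\ref{sec:appendix}, $g$ is modular for $\Gamma(18)$. The periods used are algebraic multiples of $\ta$, which is a period of the form $\ta\,dz$ on the universal elliptic curve. We apply Proposition \ref{prop:criterion} to $\Omega_h$ and
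\[
\omega_g=(\ta\,dz_1)\wedge(\ta\,dz_2)\wedge\ta^{-2}g\,d\tau.
\]
It shows that $\omega_g$ is of the first kind, so that $g$ is a cusp form, and that $\Omega_h\sim\omega_g$.
\end{proof}

\subsection{Weight three}
In this case we need one further family of curves. It is built from the algebraic hypergeometric function
\begin{equation}\label{eq:algebraic}
F\big(\tfrac13,\tfrac23;\tfrac12;T\big)=\frac1{1-4\lambda},\qquad T=\lambda(3-4\lambda)^2,
\end{equation}
where for the moment $T$ and $\lambda$ are variables. This is the classical identity $F(\frac13,\frac23;\frac12;\sin^23\varphi)=\cos\varphi/\cos3\varphi$ with $\lambda=\sin^2\varphi$. Factors of this type are also used in \cite{GLRT} to construct cusp forms.

\begin{lemma}\label{lem:genus3}
Over the $r$-line, the relative form
\[
\varpi=\frac{T^{-2/3}(r-T)^{-2/3}\,dT}{1-4\lambda}
\]
on the curves $y^3=\lambda^2(3-4\lambda)(r-T)^2$ is Fuchsian, and $r^{-1/3}F(\frac13,\frac13;\frac12;r)$ is one of its periods.
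\end{lemma}

\begin{proof}
Since $dT=3(3-4\lambda)(1-4\lambda)\,d\lambda$, we have $\varpi=3\,d\lambda/y$. For general $r$ the curve is a cyclic triple cover of the $\lambda$-line, branched at five finite points. It has genus three and $\varpi$ is holomorphic on it. Setting $y_0=(3-4\lambda)y$ gives an equivariant map of degree three to the genus one curve $y_0^3=T^2(r-T)^2$. Let $\WW$ be the kernel of the trace on $H^1$. It has rank four, and $\WW_\CC=\VV\oplus\overline\VV$ is the sum of two eigenspaces.

The function $\mu=1-4\lambda$ satisfies $\mu^3+3\mu^2=4(1-T)$. This equation has no linear term, so $1/\mu$ has trace zero. Hence $\varpi=\mu^{-1}dT/y_0$ lies in one of the two eigenspaces, say $\VV$. For small $r$, integrate from $\lambda=0$ to the nearby root of $T=r$. By \eqref{eq:algebraic} and termwise integration, we get the period
\[
\int_0^rT^{-2/3}(r-T)^{-2/3}F\big(\tfrac13,\tfrac23;\tfrac12;T\big)\,dT\doteq r^{-1/3}\sum_{n\ge0}\frac{(\frac13)_n(\frac23)_n}{(\frac12)_n\,n!}\frac{(\frac13)_n}{(\frac23)_n}r^n.
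\]
The sum is $F(\frac13,\frac13;\frac12;r)$, whose equation has exponent differences $\frac12,\frac16,0$. As $\VV$ has rank two, its projective monodromy group is $(2,6,\infty)$. So $\VV$ and $\overline\VV$ are Fuchsian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms} for $k=3$]
By Lemma \ref{lem:integrand}, Table \ref{tab:periods}, and Proposition \ref{prop:criterion},
\begin{align*}
\omega_{u^3}&\sim\xi[\tfrac16,\tfrac23,\tfrac23](x,t)\wedge t^{-5/6}(1-t)^{-1/3}dt,\\
\omega_{v^3}&\sim\xi[\tfrac12,\tfrac23,\tfrac23](x,t)\wedge t^{-1/6}(1-t)^{-1/3}dt.
\end{align*}
The substitution $(x,t)\mapsto(1/x,1/t)$ exchanges the right-hand sides up to constants, so it is enough to treat $u^3$. Taking $x$ as the base variable, we have
\[
\omega_{u^3}\sim\xi[\tfrac56,\tfrac13,\tfrac23](t,x)\wedge x^{-1/6}(1-x)^{-2/3}dx.
\]
Put $x=r/(r-1)$. By Table \ref{tab:periods} and Pfaff's transformation, this form has the integrand
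\[
F\big(\tfrac16,\tfrac13;\tfrac12;x\big)\,x^{-2/3}(1-x)^{-2/3}dx\doteq F\big(\tfrac13,\tfrac13;\tfrac12;r\big)\,r^{-2/3}(1-r)^{-1/3}dr.
\]
Lemma \ref{lem:genus3} and Proposition \ref{prop:criterion} now give
\[
\omega_{u^3}\sim\varpi\wedge r^{-1/3}(1-r)^{-1/3}dr\doteq\xi[\tfrac13,\tfrac13,\tfrac23](r,T)\wedge\frac{T^{-2/3}\,dT}{1-4\lambda}.
\]
We regard the last form as lying over the $\lambda$-line, and set
\[
\lambda=\frac{\ta(\tau)-\ta(2\tau)}{2\,\ta(\tau)}.
\]
Then $T=\tc^3/\ta^3$ by \eqref{eq:deg2a}. By Table \ref{tab:periods} and \eqref{eq:inversion}, the relative form has the period $\ta$. Using \eqref{eq:inversion} and \eqref{eq:deg2b}, the integrand is
\[
\ta\cdot\frac{T^{-2/3}\,dT}{1-4\lambda}=\frac{\tb^3\,\tc}{2\,\ta(2\tau)-\ta(\tau)}\,\frac{dq}q=3\,\frac{\eta(\tau)^2\eta(2\tau)^3\eta(3\tau)^2}{\eta(6\tau)}\,\frac{dq}q.
\]
The middle expression shows that this is a multiple of $g\,d\tau$ with $g$ modular for $\Gamma(18)$. As in weight four, Proposition \ref{prop:criterion} shows that $g$ is a cusp form and $\omega_{u^3}\sim\omega_g$.
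\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{thm:main}}{Proof of the main theorem}}\label{sec:proof}
It remains to pass from the holomorphic forms in Theorem \ref{thm:forms} to whole isotypic components.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with some reductions. A cycle on the complexification of a smooth projective variety over $\overline\Q$ is homologous to a cycle defined over $\overline\Q$. So every algebraic map is algebraic over some number field $L'$, and commutes with $G_{L'}$. If an algebraic map commutes with $G_L$, then averaging the cycle over its $G_L$-conjugates shows that it is algebraic over $L$. We may therefore ignore fields of definition. Pullback and trace between two levels are algebraic over $\Q$, and their composite is multiplication by the degree. We may therefore replace $N$ by any multiple, and we assume that $18\mid N$.

Two kinds of algebraic maps are available on each side. First, by \eqref{eq:decomp} and the density theorem for semisimple modules, the Hecke algebras realize every element of $\prod_{f'}\End\Pi_{f'}(N)$ and of $\prod_{f'}\End\Pi^B_{f'}(N)$. Second, for each character $\chi$ modulo $N$, there is a nowhere vanishing locally constant function on the base curve on which $G_\Q$ acts by $\chi$. Multiplication by it is an algebraic isomorphism from the $f'$-component to the $(f'\otimes\chi)$-component. We call this a twisting map.

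By Lemma \ref{lem:newforms}, $f$ does not have CM. By Ribet \cite[\S4]{Ribet77}, the restriction of $\rho_f$ to every open subgroup is then irreducible. Suppose that $L'/\Q$ is finite and Galois, and that there is a nonzero $G_{L'}$-map between $\rho_f$ and some $\rho_{f'}$, in either direction. Then $\Hom_{G_{L'}}(\rho_f,\rho_{f'})$ is a line on which $G_\Q$ acts by a character of finite order. Hence $f'$ is a twist of $f$. The same applies with $f$ replaced by any of its twists.

After enlarging $N$ and $L$ and composing with projectors and twisting maps, we are thus reduced to maps between $\cH_k^B(N)[f]$ and $\cH_k(N)[f]$. By Schur's lemma, for every number field $L'$ the $G_{L'}$-equivariant maps between these spaces are exactly the elements of
\begin{equation}\label{eq:homs}
\Hom\big(\Pi^B_f(N),\Pi_f(N)\big)\otimes1\qquad\text{and}\qquad\Hom\big(\Pi_f(N),\Pi^B_f(N)\big)\otimes1.
\end{equation}
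Each space in \eqref{eq:homs}, if nonzero, is a simple bimodule for $\End\Pi_f(N)$ and $\End\Pi_f^B(N)$. The algebraic maps form a sub-bimodule. It is therefore enough to find, for sufficiently divisible $N$, one nonzero algebraic map in each direction.

By Lemma \ref{lem:newforms}, there is a nonzero $h\in S_k(\Gamma)$ such that $\omega_h$ lies in the sum of the components of $\cH_k^B(N)$ belonging to twists of $f$. By Lemma \ref{lem:bases}, an algebraic map carries $\omega_h$ to $\omega_{h_0}$ for some basis vector $h_0$. By Theorem \ref{thm:forms}, a further algebraic map carries $\omega_{h_0}$ to a nonzero class $\omega_g\in\cH_k(N)$. Composing with projectors, we obtain a nonzero algebraic map
\[
\cH^B_k(N)[f\otimes\chi]\longrightarrow\cH_k(N)[f']
\]
for some $\chi$ and $f'$. In the other direction, Theorem \ref{thm:forms} shows that the form attached to each basis vector is the image of a class in $\cH_k(N)$ under an algebraic map. Since $h$ is a combination of basis vectors, at least one of these maps has a nonzero component
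\[
\cH_k(N)[f'']\longrightarrow\cH^B_k(N)[f\otimes\chi'].
\]
Both maps commute with an open subgroup of $G_\Q$, so $f'$ and $f''$ are twists of $f$. Enlarging $N$ and composing with twisting maps gives nonzero algebraic elements of both spaces in \eqref{eq:homs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The realizations of $M(f)$ and $M^B(f)$ are both isomorphic to $\rho_f$. Choose an isomorphism between them. Extend it and its inverse by zero, using the idempotents which define the two motives. By Theorem \ref{thm:main} with $L=\Q$, both maps are algebraic over $\Q$.
\end{proof}

\begin{remark}
Morphisms of motives commute with extension of coefficients, and here they form a space of dimension one. So Theorem \ref{thm:intro} holds with coefficients in any number field over which both projectors are defined. The same cycle then identifies the Betti, de Rham, and all $\ell$-adic realizations, compatibly with the comparison isomorphisms.
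\end{remark}

\section{Appendix: Cubic Theta Functions}\label{sec:appendix}
Here we record the modular identities used in \S\ref{sec:fibration}. Identities involving hypergeometric series or fractional powers are understood near $q=0$. The cubic theta functions
\[
\ta=\sum_{m,n\in\Z}q^{m^2+mn+n^2},\qquad\tb=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad\tc=\frac{3\,\eta(3\tau)^3}{\eta(\tau)}
\]
are modular forms of weight one on $\Gamma(9)$. The forms $\ta$, $\tb^3$, and $\tc^3$ are modular for $\Gamma_0(3)$ with character $\chi_{-3}$. With $T=\tc^3/\ta^3$, we have from \cite{BBG,BorweinGarvan} that
\begin{equation}\label{eq:inversion}
\ta^3=\tb^3+\tc^3,\qquad F\big(\tfrac13,\tfrac23;1;T\big)=\ta,\qquad dT=T(1-T)\,\ta^2\,\frac{dq}q.
\end{equation}
It follows that $\kappa=\sqrt{-27}\,\eta(3\tau)^6/\eta(\tau)^6$ satisfies
\begin{equation}\label{eq:kappa}
\kappa^2=-\frac{\tc^3}{\tb^3}=\frac T{T-1},\qquad1-\kappa^2=\frac{\ta^3}{\tb^3},\qquad2\,d\kappa=\kappa\,\ta^2\,\frac{dq}q.
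\end{equation}
Since $\tb^6\kappa=\sqrt{-27}\,\eta(\tau)^{12}$, the function $\kappa$ is modular for $\Gamma(2)\cap\Gamma_0(3)$. Pfaff's transformation gives
\begin{equation}\label{eq:pfaff}
F\big(\tfrac13,\tfrac13;1;\kappa^2\big)=\tb,\qquad F\big(\tfrac23,\tfrac23;1;\kappa^2\big)=\frac{\tb^2}{\ta}.
\end{equation}
We also need three classical identities, in which $E_6$ is the normalized Eisenstein series of weight six:
\begin{align}
E_6&=\ta^6-20\,\ta^3\tc^3-8\,\tc^6,\label{eq:E6}\\
2\,\tc^3&=\big(\ta(\tau)-\ta(2\tau)\big)\big(\ta(\tau)+2\,\ta(2\tau)\big)^2,\label{eq:deg2a}\\
2\,\ta(2\tau)-\ta(\tau)&=\frac{\eta(\tau)^6\eta(6\tau)}{\eta(2\tau)^3\eta(3\tau)^2}.\label{eq:deg2b}
\end{align}
The first compares holomorphic forms of weight $6$ on $\Gamma_0(3)$. The others compare holomorphic forms of weights $3$ and $1$ on $\Gamma_0(6)$ with character $\chi_{-3}$. By the valence formula it suffices to check that both sides begin with $1-504q-16632q^2$, with $54(q+3q^2+9q^3)$, and with $1-6q$, respectively.

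The last identity shows that the cube root which arose for $h=uvw$ is a congruence modular function.

\begin{proposition}\label{prop:level6}
We have
\[
\eta(\tau)^6\eta(3\tau)^2(1-\kappa)^{2/3}=f_{6.4.a.a}(\tau/2)+(2-2\sqrt{-3})f_{6.4.a.a}(\tau).
\]
\end{proposition}

\begin{proof}
Call the left-hand side $g$. By \eqref{eq:kappa} and \eqref{eq:E6},
\[
E_6+24\sqrt{-3}\,\eta(\tau)^{12}=\tb^6(1+8\kappa+18\kappa^2-27\kappa^4)=\tb^6(1-\kappa)(1+3\kappa)^3.
\]
Let $U=\theta_2^4=16q^{1/2}+\cdots$ and $U'=\theta_4^4=1-8q^{1/2}+\cdots$ be the fourth powers of the Jacobi theta functions, which have weight two on $\Gamma(2)$. Jacobi's formulae
\[
2E_6=(2U+U')(U+2U')(U'-U),\qquad16\,\eta(\tau)^{12}=UU'(U+U')
\]
show that $E_6+24\sqrt{-3}\,\eta(\tau)^{12}=R^3$, where $R=U'+e^{\pi i/3}U$. Hence $(1-\kappa)^{1/3}=R/(\tb^2(1+3\kappa))$, and
\[
\sqrt{-27}\,g=\tb^4\kappa\,(1-\kappa)^{2/3}=\frac{\kappa R^2}{(1+3\kappa)^2}.
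\]
So $g$ is a meromorphic form of weight four on $\Gamma(2)\cap\Gamma_0(3)$. It is a cusp form, because
\[
g^3=\eta(\tau)^6\eta(3\tau)^6\big(\eta(\tau)^6-\sqrt{-27}\,\eta(3\tau)^6\big)^2
\]
is one. Thus $g(2\tau)$ lies in the three-dimensional space $S_4(\Gamma_0(12))$, which has the basis
\begin{gather*}
f_{6.4.a.a}(\tau)=q-2q^2-3q^3+O(q^4),\qquad f_{6.4.a.a}(2\tau)=q^2+O(q^4),\\
f_{12.4.a.a}(\tau)=q+3q^3+O(q^4).
\end{gather*}
The claim follows from the expansion $g(2\tau)=q-2\sqrt{-3}\,q^2-3q^3+O(q^4)$.
\end{proof}

\end{document}
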